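\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\mass}{mass}\DeclareMathOperator{\tr}{tr}

\title{On integral graphs in the large deviation regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is integral if its adjacency matrix has only integer eigenvalues. We prove that there are at least
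$$2^{cn^2/\log n}$$
non-isomorphic integral graphs on $n$ vertices. This determines the logarithm of their number up to a factor $O(\log n)$. In the other direction, we prove that a random bipartite graph with parts of sizes $n$ and $\lfloor cn/\log n\rfloor$ is integral with probability at most $\exp(-c'n^2/\log^2n)$. For this model, the bound reaches, up to logarithms, the quadratic exponent that Costello and Williams conjectured for $G(n,1/2)$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the number of graphs whose adjacency eigenvalues are all integers. Harary and Schwenk \cite{HS} introduced these \emph{integral graphs} in 1974. They also arise in the study of perfect state transfer in quantum networks.

Ahmadi, Alon, Blake and Shparlinski \cite{AABS} showed that the proportion of integral graphs on $n$ vertices is at most $2^{-\Omega(n)}$. Costello and Williams \cite{CW} improved this to $2^{-\Omega(n^{3/2})}$ and conjectured the bound $2^{-\Omega(n^2)}$. Partly motivated by this conjecture, Han \cite{Han} proved that a random symmetric matrix has corank at least $k$ with probability at most $e^{-ckn}$, for $k\le c\sqrt n$. Liang, Yu and Yu \cite{LYY} extended the inequality to all $k$. However, integrality only forces eigenvalue multiplicities of order $\sqrt n$, so even the optimal corank inequality stops at the exponent $n^{3/2}$.

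The known lower bounds are of a much smaller order. There are $2^{\Omega(n)}$ integral graphs \cite{AABS}, and Latin square graphs give $2^{\Omega(n\log n)}$. Integral graphs can also be built from $a\times t$ sign matrices with orthogonal rows. These were counted by de Launey and Levin \cite{dLL}, and by Davis \cite{Dav} for $t$ down to the order $a^3$, a range that leads to an exponent of about $n^{4/3}$. Our first result shows that the true exponent is $n^{2-o(1)}$.

\begin{theorem}\label{lower}
There is $c>0$ such that, for all large $n$, there are at least $2^{cn^2/\log n}$ pairwise non-isomorphic connected regular bipartite integral graphs on at most $n$ vertices, all with the same spectrum. In particular, the number $I(n)$ of integral graphs on $n$ vertices, up to isomorphism, satisfies
$$\frac{cn^2}{\log n}\le \log_2 I(n)\le \frac{n^2}{2}.$$
\end{theorem}

\begin{remark}
Being regular, these graphs also have integral Laplacian spectrum. They also yield $2^{\Omega(n^2/\log n)}$ connected graphs on at most $n$ vertices with perfect state transfer from every vertex. Indeed, replace each vertex by four twins, so that the adjacency matrix $A$ satisfies $e^{i\pi A/2}=I$, and take the Cartesian product with an edge.
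\end{remark}

The graphs of Theorem \ref{lower} come from sign matrices with about $n/\log n$ rows and $n$ columns. Our second result is a large deviation inequality for bipartite graphs of the same shape.

\begin{theorem}\label{upper}
There is $c>0$ such that the following holds whenever $t\ge2$ and $\sqrt t\le a\le ct/\log t$. Let $G$ be a uniformly random bipartite graph with parts of sizes $a$ and $t$. Then
$$\PP(G\text{ is integral})\le\Big(\frac{a\log t}{t}\Big)^{a^2/20}.$$
For $a=\lfloor ct/\log t\rfloor$ this is $\exp(-\Omega(n^2/\log^2n))$, where $n=a+t$.
\end{theorem}

\begin{remark}
We do not prove the Costello--Williams conjecture for $G(n,1/2)$ itself. The proof of Theorem \ref{upper} needs an $a\times a$ Gram matrix to have entropy about $\frac14a^2\log t$, whereas the graph contains only $at$ random bits. This forces $a=O(t/\log t)$.
\end{remark}

\subsection{Main ideas of the proof}

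For Theorem \ref{lower} it would suffice to find many sign matrices with $\Omega(t/\log t)$ orthogonal rows of length $t$. We avoid this problem by asking for less. As in the Erd\H os--Szekeres proof of Ramsey's theorem, we choose a row $x_j$ and require all later rows to have one popular inner product $s_j$ with it.

Two tools make the sequence $(s_j)$ regular. A smoothness theorem of Rao and Yehudayoff \cite{RY} lets us take $s_j$ divisible by a power of two of order $\sqrt t$. An exponential tilt, in the spirit of the measure decompositions of Eldan \cite{Eld}, keeps the covariance of the remaining candidates bounded, which lets us make $(s_j)$ nearly increasing. For such a sequence, $O(t)$ explicit extra columns turn all singular values into integers.

For Theorem \ref{upper}, let $B$ be the biadjacency matrix. The same smoothness theorem shows that $BB^T$ takes each value with probability at most roughly $t^{-a^2/4}$. Its eigenvalues mostly lie in a window of length about $\sqrt{at}$, and we show that only about $(\sqrt{at})^{a^2/4}$ symmetric integer matrices have such a spectrum consisting of squares. The mass formula reduces this count to a count of $p$-adic lattices. Here the large multiplicities help: the eigenspaces contain isotropic vectors over $\Q_p$, so we can remove hyperbolic planes one at a time, as in parabolic descent for orbital integrals.

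Section \ref{prep} collects the tools. Sections \ref{chain} and \ref{completion} contain the construction, and Section \ref{lattices} the lattice count. Both theorems are deduced in Section \ref{main}. The smoothness lemma is proved in Section \ref{tech}.

\subsection{A list of notations}

The letters $c,C$ and all implied constants denote positive absolute constants. A \emph{sign matrix} has entries $\pm1$, and the \emph{Gram matrix} of $X$ is $XX^T$. We write $\|v\|$ for the Euclidean norm and $|\cdot|_p$ for the $p$-adic absolute value.

Let $b\le a$ be powers of two. The \emph{dyadic intervals} of length $b$ are the $a/b$ consecutive blocks of $[a]=\{1,\dots,a\}$. Let $J_b$ be the $a\times a$ matrix whose $(j,l)$ entry is $1$ if $j,l$ lie in the same such block, and $0$ otherwise. A matrix is \emph{dyadic} if it is an integer combination of $J_1,J_2,J_4,\dots,J_a$. Equivalently, its $(j,l)$ entry is an integer depending only on the length of the shortest dyadic interval containing $j$ and $l$.

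\section{Technical preparations}\label{prep}

\subsection{Inner products with a dense set}

The next lemma is a version for measures of results of Rao and Yehudayoff \cite{RY}. We give a proof by their method in Section \ref{tech}.

\begin{lemma}\label{smooth}
There is $C_1\ge1$ with the following property. Let $\nu$ be a probability measure on $\{\pm1\}^t$ with $\max_y\nu(y)\le2^{-t}e^{t/100}$, and put $\pi_x(k)=\nu\{y:\ip xy=k\}$. For all but at most $2^te^{-t/20}$ vectors $x\in\{\pm1\}^t$,
$$\pi_x(k)\le \frac{C_1}{\sqrt t},\qquad |\pi_x(k)-\pi_x(k')|\le \frac{C_1|k-k'|}{t}\qquad\text{for all }k\equiv k'\ (\mathrm{mod}\ 4).$$
\end{lemma}

\begin{corollary}\label{gram}
Let $X$ be a uniformly random $a\times t$ sign matrix, where $1\le a\le ct/\log t$ with $c$ small. For every matrix $\Gamma$,
$$\PP(XX^T=\Gamma)\le 2^a(C_1/\sqrt t)^{\binom a2}.$$
\end{corollary}

\begin{proof}
Put $\delta=C_1/\sqrt t<1$ and expose the rows $x_1,x_2,\dots$ in order. For $l>j$ let $\rho_{j,l}$ be the density in the cube of $\{y:\ip{x_i}{y}=\Gamma_{il}\text{ for all }i\le j\}$, and let $\tilde\rho_{j,l}=\max(\rho_{j,l},\delta^j)$. Let $Z_j=\prod_{l>j}\tilde\rho_{j,l}$ if the first $j$ rows have the prescribed inner products, and $Z_j=0$ otherwise.

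We always have $\tilde\rho_{j+1,l}\le\tilde\rho_{j,l}$. Outside a fraction $ae^{-t/20}$ of the choices of $x_{j+1}$, we have $\tilde\rho_{j+1,l}\le\delta\tilde\rho_{j,l}$ for all $l>j+1$. This is clear when $\rho_{j,l}\le\delta^{j+1}$. Otherwise $\rho_{j,l}\ge t^{-a}\ge e^{-t/100}$, and Lemma \ref{smooth} applies to the uniform measure on the corresponding set.

The row $x_{j+1}$ has the prescribed inner products with probability at most $\rho_{j,j+1}$. Moreover $ae^{-t/20}\le\delta^{a-1}\le\tilde\rho_{j,j+1}\delta^{a-j-1}$. Hence
$$\E[Z_{j+1}\mid x_1,\dots,x_j]\le2\delta^{a-j-1}Z_j.$$
Since $Z_0=1$ and $Z_a$ is the indicator of $XX^T=\Gamma$, the claim follows.
\end{proof}

\subsection{Partial Hadamard matrices}

The following observation is known; see de Launey and Gordon \cite{dLG}.

\begin{lemma}\label{partial}
There is $C_0$ such that a $g\times\alpha$ sign matrix with orthogonal rows exists whenever $4\mid\alpha$ and $\alpha\ge C_0g$.
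\end{lemma}

\begin{proof}
Paley's constructions give a Hadamard matrix of order $2(p+1)$ for each odd prime $p$. Every large odd integer $N$ is a sum of three primes that are at least $N/4$ \cite{Has}. Apply this to $N=\alpha/2-3$, and place $g$ rows of each of the three Hadamard matrices side by side.
\end{proof}

\subsection{Quadratic lattices}

All quadratic spaces are nondegenerate. We write $L^*$ for the dual of a lattice $L$. A lattice over $\Z$ or $\Z_p$ is \emph{maximal} if it is maximal among the lattices on which $\ip xx/2$ is integral. For a positive definite lattice $M$, the number $\mass(M)$ is the sum of $1/|O(M')|$ over the classes $M'$ in its genus.

\begin{fact}\label{forms}
\begin{enumerate}
\item \cite[\S\S63, 82, 91]{OM} Every quadratic form over $\Q_p$ in five variables has a nontrivial zero. All maximal lattices in a quadratic space over $\Q_p$ are isometric. In dimension at least five, a maximal lattice has the form $(\Z_pv+\Z_pv^*)\perp M'$, where $v,v^*$ are isotropic, $\ip v{v^*}=1$ and $M'$ is maximal.
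\item Let $M$ be a positive definite maximal lattice of rank $r$. Let $Q\ge2$ be an even integer such that $M\otimes\Z_p$ is self-dual for all $p\nmid Q$. Then $\mass(M)\le r^{r^2/4}Q^{Cr}$.
\end{enumerate}
\end{fact}

Part (2) is read off from Shimura's exact mass formula \cite{Shi,GHY}. Up to a factor $C^r$, the mass is a product of three kinds of terms:
\begin{itemize}
\item the numbers $|\zeta(1-2j)|\le(2j-1)!$ for $1\le j<r/2$;
\item for even $r$, one value $|L(1-r/2,\chi)|\le(r/2-1)!\,Q^{Cr}$, where $\chi$ has conductor at most $4Q$;
\item local factors of size at most $p^r$ at the primes $p\mid Q$.
\end{itemize}

\section{Generating rows with structured inner products}\label{chain}

Throughout this section and the next, $t$ is a large multiple of $4$, and $q$ is the largest power of two with $q\le\sqrt t/(10C_1)$.

\begin{proposition}\label{rows}
There is a constant $\eta>0$ such that, for $N=\lfloor\eta t/\log t\rfloor$, there are random vectors $x_1,\dots,x_N\in\{\pm1\}^t$ and random integers $s_1,\dots,s_N\in q\Z$ with the following properties.
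\begin{enumerate}
\item Given $x_1,\dots,x_{j-1}$, the vector $x_j$ takes each value with probability at most $2^{-t/2}$.
\item For all $j<l$ we have $\ip{x_j}{x_l}=s_j$ and $s_l\ge s_j-18\sqrt t$.
\item For all $j$ we have $|s_j|<q^2/8$.
\end{enumerate}
\end{proposition}

\begin{proof}
For nonempty $U\subset\{\pm1\}^t$ define
$$\Phi(U)=\max_{v\in\R^t}\Big[\log\Big(2^{-t}\sum_{y\in U}e^{\ip vy/2}\Big)-\frac{\|v\|^2}4\Big].$$
The bracket is at most $-\|v\|^2/8$, so the maximum exists. Fix a maximizer $v$, and let $\nu$ be the probability measure on $U$ proportional to $e^{\ip vy/2}$. Testing the same $v$ on a subset gives
\begin{equation}\label{drop}
\Phi(U')\ge\Phi(U)+\log\nu(U')\qquad(\emptyset\ne U'\subset U).
\end{equation}
Comparing $v$ with $v+u$ gives $\E_\nu e^{\ip u{y-v}/2}\le e^{\|u\|^2/4}$. Expanding at $u=0$, we get
\begin{equation}\label{cov}
\E_\nu y=v,\qquad \E_\nu\ip u{y-v}^2\le2\|u\|^2\quad(u\in\R^t).
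\end{equation}

\emph{One step.} Suppose that $\Phi(U)\ge-\eta t$ and that all inner products between vectors of $U$ are divisible by $4$. Then $\|v\|^2\le8\eta t$, and so $\max\nu\le2^{-t}e^{3\sqrt\eta\,t}$. Put
$$U^\circ=\{y\in U:|\ip v{y-v}|\le2\|v\|\}.$$
By \eqref{cov} we have $\nu(U^\circ)\ge1/2$. For small $\eta$, the conditioned measure $\nu^\circ=\nu(\cdot\mid U^\circ)$ therefore satisfies the hypothesis of Lemma \ref{smooth}. Thus $U^\circ$ contains at least $2^t(e^{-t/100}-e^{-t/20})\ge2^{t/2}$ vectors that satisfy its conclusion. Choose $x$ uniformly among them.

By \eqref{cov}, the event $|\ip x{y-v}|>4\sqrt t$ has $\nu^\circ$-measure at most $1/4$. Since $x\in U^\circ$, we have $|\ip xy-\|v\|^2|\le6\sqrt t$ outside this event. This window contains at most $3\sqrt t+1$ multiples of $4$, so one of them, say $k$, has $\pi_x(k)\ge1/(5\sqrt t)$. Let $s$ be a multiple of $q$ nearest to $k$. Lemma \ref{smooth} and the choice of $q$ give
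\begin{equation}\label{near}
\pi_x(s)\ge\frac1{10\sqrt t},\qquad |s-\|v\|^2|\le7\sqrt t.
\end{equation}
Put $U'=\{y\in U^\circ:\ip xy=s\}$. By \eqref{drop} we have $\Phi(U')\ge\Phi(U)-\log(20\sqrt t)$.

\emph{Iteration.} Start from the set $U_1$ of vectors with an even number of negative entries. Its inner products are divisible by $4$, and $\Phi(U_1)\ge-\log2$. As $\log2+N\log(20\sqrt t)\le\eta t$, we can perform $N$ steps. They produce $v_j,x_j,s_j$ and nested sets $U_{j+1}=U_j'$. Property (1) and the identities $\ip{x_j}{x_l}=s_j$ hold by construction.

For $l>j$, the vector $v_l$ is an average of points of $U_j^\circ$. Hence $\ip{v_j}{v_l}\ge\|v_j\|^2-2\|v_j\|$, and
$$\|v_l\|^2\ge2\ip{v_j}{v_l}-\|v_j\|^2\ge\|v_j\|^2-4\sqrt t.$$
Together with \eqref{near}, this proves (2). Finally $|s_j|\le8\eta t+7\sqrt t<q^2/8$ when $\eta$ is small in terms of $C_1$.
\end{proof}

\section{Completing the rows to a matrix with integer singular values}\label{completion}

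We first cancel a single binary digit of the sequence $(s_j)$. For $\sigma:[a]\to\{\pm1\}$, let $S(\sigma)$ be the matrix with zero diagonal and off-diagonal entries $\sigma(\min(j,l))$.

\begin{lemma}\label{digit}
Let $A,a,D$ be powers of two with $A\le a$ and $D\ge2A$. Suppose that $\sigma$ is constant on the dyadic intervals of length $g=a/A$. Then there is a sign matrix $Y$, with $a$ rows and $O(a+D\sqrt A)$ columns, such that $YY^T+DS(\sigma)$ is dyadic.
\end{lemma}

\begin{proof}
We use the following operation. Let $Y_1,\dots,Y_k$ be sign matrices of equal width, and let $w\ge k$ be a power of two. Choose orthogonal sign vectors $h_1,\dots,h_k$ of length $w$, and stack the matrices $Y_i\otimes h_i$. The result has block diagonal Gram matrix, with blocks $wY_iY_i^T$. We call this \emph{stacking with weight $w$}. We call the dyadic intervals of length $g$ \emph{cells}.

\emph{Pairs in one cell.} Put $\delta=2D/A$, a multiple of $4$, and $\alpha=4\lceil C_0g/4\rceil$. To a cell with $\sigma=1$ assign a $g\times(\alpha+\delta)$ matrix from Lemma \ref{partial}. To a cell with $\sigma=-1$ assign a $g\times\alpha$ matrix from that lemma, followed by $\delta$ columns of ones. Stack these with weight $A$. Distinct rows in one cell have inner product $D-D\sigma$, and rows in different cells are orthogonal. This uses $O(a+D)$ columns.

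\emph{Pairs in different cells.} For each $b=1,2,4,\dots,A/2$, let $h$ be a power of two with $2b\le h^2\le4b$. Take orthogonal sign vectors $R_1,\dots,R_b$ of length $h^2$ with coordinate sum $h$. They exist as rows of a tensor power of the $4\times4$ matrix with diagonal entries $-1$ and other entries $1$. Also take orthogonal sign vectors $R'_1,\dots,R'_b$ of length $h^2$ with coordinate sum $0$, as rows of a Sylvester matrix.

Consider a dyadic interval of length $2bg$. An index $j$ in the $i$th cell of its left half receives the row $(-\sigma(j)R_i,\mathbf 1)$. An index in the $i$th cell of its right half receives $(\mathbf 1,R_i')$. The inner product of rows $j<l$ is then
\begin{itemize}
\item $2h^2$ if they lie in one cell;
\item $h^2$ if they lie in different cells of one half;
\item $-h\sigma(j)$ if they lie in different halves.
\end{itemize}
Stack the $A/2b$ intervals with weight $D/h\ge A/2b$. This uses $2hD\le4D\sqrt b$ columns. It contributes $-D\sigma(j)$ to the pairs $j<l$ whose shortest common dyadic interval has length $2bg$. Its contribution to any other pair depends only on the length of the shortest common dyadic interval.

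Let $Y$ consist of all these matrices placed side by side.
\end{proof}

\begin{lemma}\label{select}
There is a power of four $a=\Theta(t/\log t)$, depending only on $t$, with the following property. From any outcome of Proposition \ref{rows} one can select $a$ rows and append $O(t)$ sign columns so that the Gram matrix is dyadic.
\end{lemma}

\begin{proof}
The differences $\max_{i\le j}s_i-s_j$ are multiples of $q$ in $[0,18\sqrt t]$, so they take $O(1)$ values. Keep the rows with the most frequent value. At least $N/C$ rows remain, and $(s_j)$ is nondecreasing on them. Let $a$ be the largest power of four with $6a\le N/C$.

Put $2^P=q/4$ and $u_j=s_j/q+q/8\in[0,2^P)$. Write each $u_j$ with $P$ binary digits. For $1\le i\le P$, an \emph{$i$-class} is the set of all rows for which the $i$ leading digits of $u_j$ have given values. These classes are intervals, and there are at most $2^i$ of them. Put
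$$A_i=\min(2^{\lceil3i/2\rceil},2^P),\qquad g_i=a/A_i .$$

For $i=P,P-1,\dots,1$ in turn, delete fewer than $g_i$ rows from the end of each $i$-class to make its size divisible by $g_i$. Since $g_{i'}\mid g_i$ for $i'>i$, this preserves the divisibility obtained earlier. The number of deleted rows is at most
$$\sum_i2^ig_i\le a\sum_i(2^{-i/2}+2^{i-P})<5a.$$
Let $X$ consist of the first $a$ remaining rows, renumbered. The $i$th digit is now constant on the dyadic intervals of length $g_i$.

Write this digit as $(1+\sigma_i)/2$, and put $D_i=q2^{P-i-1}$. Then $s_j-\sum_iD_i\sigma_i(j)$ does not depend on $j$, so $XX^T-\sum_iD_iS(\sigma_i)$ is dyadic. As $D_i\ge q/2\ge2A_i$, Lemma \ref{digit} applies to every digit. The total number of appended columns is
$$\sum_{i\le P}O(a+D_i\sqrt{A_i})=O\Big(a\log t+q^2\sum_i2^{-i/4}\Big)=O(t).\qedhere$$
\end{proof}

It remains to make the eigenvalues of the Gram matrix perfect squares.

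\begin{lemma}\label{squares}
Let $a\ge16$ be a power of four, let $T/a$ be sufficiently large, and put $\kappa=\lceil\sqrt{200T/a}\,\rceil$. Consider a sign matrix with $a$ rows, at most $T$ columns and dyadic Gram matrix. By appending columns, it can be extended to an $a\times\kappa^2a$ sign matrix whose singular values are positive integers.
\end{lemma}

\begin{proof}
Take $16$ copies of the matrix side by side. The Gram matrix is now $\sum_bc_bJ_b$ with $16\mid c_b$. For $b<a$, let $\mathcal E_b$ be the space of vectors that are constant on the dyadic intervals of length $b$ and sum to zero on those of length $2b$. Let $\mathcal E_a$ be the space of constant vectors. The Gram matrix acts on $\mathcal E_b$ as the scalar $\lambda_b=\sum_{b'\le b}b'c_{b'}$. As long as there are at most $17T$ columns, its trace shows that $0\le\lambda_b\le34bT$.

For $b=1,2,4,\dots,a/16$ in turn, we make $\lambda_b$ equal to $4az^2$ for a positive integer $z$. When we reach $b$, the previous step ensures that $4b\mid\lambda_b$. Take the least $z$ with $4az^2\ge\lambda_b+C_0a$, and put $\delta=(4az^2-\lambda_b)/b$. Lemma \ref{partial} gives an $(a/b)\times\delta$ sign matrix with orthogonal rows. Repeat each of its rows $b$ times and append the result. This adds $\delta J_b$ to the Gram matrix, so it fixes $\lambda_b$ and leaves the earlier eigenvalues unchanged. Since $\delta=O(a/b+\sqrt{aT/b})$, the number $T'$ of columns stays below $17T$. It also stays even.

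The remaining spaces $\mathcal E_{a/8},\dots,\mathcal E_a$ are spanned by eight orthogonal sign eigenvectors $w_1,\dots,w_8$, namely the columns of the Sylvester matrix of order $8$ with each entry repeated $a/8$ times. Their eigenvalues are $a\mu_i$, where the $\mu_i\le17T$ are even integers. Appending the column $w_i$ increases $\mu_i$ by one and changes no other eigenvalue.

The integer $N_1=\kappa^2a-T'+\sum_i\mu_i$ is even and at least $183T$. Let $z=\lfloor\sqrt{N_1/8}\rfloor$. By the four-square theorem,
$$N_1-8z^2=2(y_1^2+\dots+y_4^2)\qquad\text{with } y_k=O(\sqrt z).$$
The eight numbers $z_i=z\pm y_k$ then satisfy $\sum z_i^2=N_1$ and $z_i^2\ge17T$. Append $z_i^2-\mu_i$ copies of each $w_i$. There are now exactly $\kappa^2a$ columns. Since $a$ is a square, all eigenvalues are positive squares.
\end{proof}

\section{Counting symmetric matrices with a given integer spectrum}\label{lattices}

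The following proposition is the main input for Theorem \ref{upper}. The exponent $1/2$ in it is essential there.

\begin{proposition}\label{count}
Let $\lambda_1,\dots,\lambda_a$ be integers that lie in an interval of length $R\ge2$ and take $m$ distinct values. The number of symmetric $a\times a$ integer matrices with these eigenvalues is at most
$$C^{a^2}R^{Cam}\prod_{i<j}\max(|\lambda_i-\lambda_j|,a)^{1/2}.$$
\end{proposition}

Let $\Sigma$ be the set of distinct values, and let $r_\lambda$ be the multiplicity of $\lambda\in\Sigma$. Put
$$Q_\lambda=2\prod_{\mu\in\Sigma\setminus\{\lambda\}}|\lambda-\mu|\le R^m.$$
Consider a quadratic space $V$ over $\Q$ or $\Q_p$ with an orthogonal decomposition $V=\bigoplus_{\lambda\in\Sigma}V_\lambda$, and let $T$ act on $V_\lambda$ as $\lambda$. Set
$$H=\prod_\lambda O(V_\lambda),\qquad \Delta(V)=\prod_{\lambda<\mu}|\lambda-\mu|^{\dim V_\lambda\dim V_\mu}.$$
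Let $Y$ be the set of self-dual $T$-stable lattices in $V$, and write $H_L$ for the stabilizer of a lattice $L$.

For $L\in Y$ put $L_\lambda=L\cap V_\lambda$. The projection of $L$ to $V_\lambda$ is $L_\lambda^*$. Applying $\prod_{\mu\ne\lambda}(T-\mu)$ to $L$ therefore gives
\begin{equation}\label{sandwich}
\tfrac12Q_\lambda L_\lambda^*\subset L_\lambda\subset L_\lambda^*.
\end{equation}
Fix maximal lattices $M_\lambda\subset V_\lambda$ and put $M=\bigoplus M_\lambda$. Over $\Q_p$, define the local mass
$$\mathfrak m_p(V)=\sum_{L\in H\backslash Y}\frac{\vol H_M}{\vol H_L}.$$
It does not depend on the choice of $M$ or of the Haar measure.

\subsection{The local estimate}

\begin{lemma}\label{local}
We have $\mathfrak m_p(V)\le|\Delta(V)|_p^{-1/2}\prod_\lambda|Q_\lambda|_p^{-90\dim V_\lambda}$.
\end{lemma}

\begin{proof}
Write $|Q_\lambda|_p=p^{-e_\lambda}$, omit the spaces $V_\lambda=0$, and use induction on $\dim V$.

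\emph{Case 1: some $e_\lambda=0$.} Then $p$ is odd, and $L_\lambda$ is self-dual by \eqref{sandwich}. So it is an orthogonal summand of $L$ and is isometric to $M_\lambda$. Hence $\mathfrak m_p(V)\le\mathfrak m_p(V_\lambda^\perp)$.

\emph{Case 2: all $\dim V_\lambda\le4$.} By Fact \ref{forms}, each orbit contains an $L$ with $2L_\lambda\subset M_\lambda$ for all $\lambda$. Then $M_\lambda\subset M_\lambda^*\subset\frac12L_\lambda^*$, and \eqref{sandwich} gives
$$\bigoplus p^{e_\lambda}M_\lambda\subset L\subset\bigoplus p^{-e_\lambda}M_\lambda .$$
The elements of $H_M$ that are trivial modulo $p^{2e_\lambda}$ on each $M_\lambda$ fix $L$. Hence $\vol H_M/\vol H_L\le\prod p^{32e_\lambda}$.

To count these $L$, we build $L_{\le\lambda}=L\cap\bigoplus_{\mu\le\lambda}V_\mu$ from $L_{<\lambda}$. There are at most $p^{32e_\lambda}$ choices for its projection to $V_\lambda$. Each of the at most four basis vectors $b$ of the projection lifts to a vector $b+y$, where $y\in(T-\lambda)^{-1}L_{<\lambda}/L_{<\lambda}$. This group has order at most $p^{4e_\lambda}$. Altogether $\mathfrak m_p(V)\le\prod p^{80e_\lambda}$.

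\emph{Case 3: some $\lambda$ has $\dim V_\lambda\ge5$ and $e=e_\lambda\ge1$.} Write $M=(\Z_pv+\Z_pv^*)\perp M'$, with $v,v^*\in V_\lambda$ as in Fact \ref{forms}. Let $V'=\{v,v^*\}^\perp$, and mark the corresponding objects with a prime. Put $f=\det(T-\lambda)|_{V_\lambda^\perp}$, so that $\Delta(V)=f^2\Delta(V')$. It suffices to show that
\begin{equation}\label{descent}
\mathfrak m_p(V)\le p^{19e}|f|_p^{-1}\,\mathfrak m_p(V').
\end{equation}

\emph{Measures.} Give each quadratic space the Haar measure for which a lattice $\Lambda$ has $\vol\Lambda=|\det\Lambda|_p^{1/2}$. By Witt's theorem, $H$ acts transitively on the set $\mathcal C$ of nonzero isotropic vectors of $V_\lambda$. It preserves the measure $\sigma$ on $\mathcal C$ defined by
$$\sigma(\mathcal C\cap\Omega)=\lim_{k\to\infty}p^k\vol\{x\in\Omega:\ip xx\in p^k\Z_p\}$$
for compact open $\Omega\subset V_\lambda\setminus\{0\}$.

We need one observation about this limit. Suppose that $\Lambda\subset\Lambda^*$, that $\Omega\subset\Lambda$ is a union of cosets of $p\Lambda$, and that $p^d\in2\ip x\Lambda$ for all $x\in\Omega$. Then the limit is attained at $k=2d+1$. Indeed, by Hensel's lemma, on each coset of $p^{d+1}\Lambda$ in $\Omega$ the value $\ip xx$ is uniformly distributed on a coset of some $p^j\Z_p$ with $j\le2d+1$.

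The stabilizer of $v$ in $H$ is $S=H'\ltimes N$. Here $N\cong V'_\lambda$ consists of the maps
$$v\mapsto v,\qquad x\mapsto x-\ip xzv\quad(x\in V'),\qquad v^*\mapsto v^*+z-\tfrac12\ip zzv,$$
with $z\in V'_\lambda$. Give the unimodular group $S$ the product measure. Normalize the measure on $H$ so that the quotient measure on $H/S=\mathcal C$ is $\sigma$.

The orbit $H_Mv$ lies in $\{x\in M_\lambda:\ip x{M_\lambda}=\Z_p\}$. The observation with $d=1$ gives $\sigma(H_Mv)\le p^3$. Since $\vol M_\lambda'\le1$, we obtain
\begin{equation}\label{ref}
\vol H_M=\sigma(H_Mv)\vol S_M\le p^3\vol H'_{M'}.
\end{equation}

\emph{Unfolding.} For $L\in Y$ and $x\in\mathcal C$, put
$$F(L,x)=1/\vol\big((L_\lambda\cap x^\perp)/\Z_px\big)$$
if $x$ is a primitive vector of $L_\lambda$, and $F(L,x)=0$ otherwise. This function is $H$-invariant. Decomposing $\mathcal C$ into $H_L$-orbits gives
\begin{equation}\label{unfold}
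\sum_{L\in H\backslash Y}\frac1{\vol H_L}\int_{\mathcal C}F(L,x)\,d\sigma(x)=\sum_{L\in S\backslash Y}\frac{F(L,v)}{\vol S_L}.
\end{equation}

\emph{The left side of \eqref{unfold}.} By \eqref{sandwich}, every primitive $x\in L_\lambda$ has $p^e\in2\ip x{L_\lambda}$. If $x$ is also isotropic and $\beta$ generates $\ip x{L_\lambda}$, then $\det L_\lambda=-\beta^2\det((L_\lambda\cap x^\perp)/\Z_px)$. Thus $F(L,x)\ge p^{-e}/\vol L_\lambda$.

Put $k=2e+1$ and take five independent uniform vectors $x_1,\dots,x_5\in L_\lambda$. With probability at least $1/4$ they are linearly independent modulo $p$. In that case Fact \ref{forms} gives a primitive $\alpha\in(\Z/p^k)^5$ for which $x=\sum\alpha_ix_i$ is primitive and $\ip xx\in p^k\Z_p$. For each fixed primitive $\alpha$, this vector is uniform modulo $p^kL_\lambda$. By a union bound over $\alpha$, a uniform vector has both properties with probability at least $p^{-5k}/4$. The observation with $d=e$ now gives
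\begin{equation}\label{left}
\int_{\mathcal C}F(L,x)\,d\sigma(x)\ge\tfrac14p^{-e-4k}\ge p^{-15e}.
\end{equation}

\emph{The right side of \eqref{unfold}.} Suppose that $v$ is primitive in $L\in Y$. Then $L$ contains a vector $w=v^*+y+\gamma v$ with $y\in V'$. Let $L'$ be the projection of $L\cap v^\perp$ to $V'$. It is $T$-stable. It is also self-dual, because $\Z_pv+\Z_pw$ splits off from $L$. So $L'\in Y'$. The class of $y$ modulo $L'$ is determined by $L$, and
$$(T-\lambda)y=(T-\lambda)w\in L'.$$

Conversely, $L'$ and this class determine $L$ up to two choices. Indeed, integrality forces $L\cap v^\perp=\Z_pv+\{x-\ip xyv:x\in L'\}$ and $2\gamma+\ip yy\in\Z_p$.

The group $N$ fixes $L'$ and translates $y$, with stabilizer $L'_\lambda$. Let $K=L'\cap V_\lambda^\perp$. Since $L'$ is self-dual, its projection to $V_\lambda^\perp$ is $K^*$, and $\vol K=\vol L'_\lambda$. So the number of $N$-orbits of classes $y$ with $(T-\lambda)y\in L'$ is
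$$[(T-\lambda)^{-1}K:K^*]=|f|_p^{-1}(\vol L'_\lambda)^2.$$
As $F(L,v)=1/\vol L'_\lambda$, the sum of $F(L,v)/\vol N_L$ over the $N$-orbits of lattices $L$ above a given $L'$ is at most $2|f|_p^{-1}$. Hence the right side of \eqref{unfold} is at most
$$2|f|_p^{-1}\sum_{L'\in H'\backslash Y'}\frac1{\vol H'_{L'}}.$$
Combining this with \eqref{ref} and \eqref{left} proves \eqref{descent}.
\end{proof}

\subsection{From local to global}

\begin{proof}[Proof of Proposition \ref{count}]
A matrix with the given spectrum decomposes $\Q^a$ into positive definite eigenspaces $V_\lambda$. By \eqref{sandwich}, the space $V_\lambda\otimes\Q_p$ contains a self-dual lattice for all $p\nmid Q_\lambda$. So the discriminant and the Hasse invariants of $V_\lambda$ are supported on the primes dividing $Q_\lambda$. By the Hasse--Minkowski theorem, there are at most $Q_\lambda^2$ possibilities for $V_\lambda$. Our matrices therefore fall into at most $R^{2m^2}$ conjugacy classes under $O_a(\Q)$.

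Fix one class, represented by $(V,T)$. Its matrices correspond to the $H$-orbits of orthonormal bases of $V$ that span a $T$-stable lattice. Such a lattice lies in $Y$ and has $2^aa!$ orthonormal bases. So the number of matrices in the class is at most
$$2^aa!\sum_{L\in H\backslash Y}\frac1{|H_L|}=2^aa!\prod_\lambda\mass(M_\lambda)\prod_p\mathfrak m_p(V\otimes\Q_p).$$
To see the equality, let $\mathbb A_f$ denote the finite adeles. The $H(\mathbb A_f)$-orbit of a lattice $L$ has total weight $\vol(H(\Q)\backslash H(\mathbb A_f))/\vol H(\mathbb A_f)_L$. For $L=M$ this weight is $\prod\mass(M_\lambda)$. Moreover, the adelic orbits in $Y$ are the products of the local orbits.

By Fact \ref{forms}(2) and Lemma \ref{local}, the last display is at most
$$2^aa!\,R^{Cam}\Delta(V)^{1/2}\prod_\lambda r_\lambda^{r_\lambda^2/4}.$$
Finally $\prod_\lambda r_\lambda^{r_\lambda^2/4}\le a^{a/4}\prod_{i<j,\ \lambda_i=\lambda_j}a^{1/2}$, which gives the stated bound.
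\end{proof}

\section{On the number of integral graphs}\label{main}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $t$ be a large multiple of $4$. Apply Proposition \ref{rows}, and let $X$ be the $a\times t$ matrix of the rows selected in Lemma \ref{select}. A given matrix appears at a given set of row indices with probability at most $2^{-at/2}$, and there are at most $2^N$ sets of indices. So $X$ takes at least $2^{at/2-N}$ values.

By Lemmas \ref{select} and \ref{squares}, each such $X$ extends to an $a\times d$ sign matrix with positive integer singular values. Here $d=\kappa^2a=O(t)$ depends only on $t$. Repeat each row $\kappa^2$ times. This gives a $d\times d$ sign matrix $Z$ of rank $a$ with integer singular values. Consider the bipartite graph with biadjacency matrix
$$\frac12\left(\mathbf 1\mathbf 1^T+\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}\right).$$
It is $d$-regular on $4d$ vertices. The two summands have orthogonal row spaces and orthogonal column spaces. So the nonzero singular values are $d$ and those of $Z$, and the graph is integral. As $Z$ has rank at least two, its singular values are less than $d$, so the graph is connected.

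The labelled graph determines $X$, and at most $(d+1)^a$ spectra occur. Hence one spectrum is shared by at least
$$\frac{2^{at/2-N}}{(4d)!\,(d+1)^a}=2^{\Omega(t^2/\log t)}$$
isomorphism classes. Choose $t=\Theta(n)$ with $4d\le n$. Adding isolated vertices gives the lower bound for $I(n)$, and the upper bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put
$$u=\frac t{a\log t},\qquad K^2=\sqrt u\,\log t,\qquad k=\Big\lfloor\frac a{\log t}\Big\rfloor.$$
Taking $c$ small makes both $u$ and $t$ large. Note that $K^2a=t/\sqrt u$, and that $K\sqrt a\le a/\log t$ because $a\ge\sqrt t$. Let $B$ be the biadjacency matrix, so that $X=2B-\mathbf 1\mathbf 1^T$ is a uniformly random sign matrix.

We first locate the spectrum. Let $W=XX^T-tI$. The sum of the $k$ largest singular values of $W$ is the maximum of $\tr(WZ)$ over contractions $Z$ of rank at most $k$. These contractions have a $\frac14$-net in operator norm of size $C^{ak}$. The difference of two of them has rank at most $2k$, so the maximum is at most twice the maximum over the net.

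For a uniform sign vector $\xi$, the Hanson--Wright inequality \cite{RV} states that
$$\PP(|\xi^TF\xi-\tr F|\ge s)\le2\exp\big(-c\min(s^2/\|F\|_{HS}^2,\ s/\|F\|_{op})\big).$$
Apply it with $F=I_t\otimes Z$ and $s=kK\sqrt{at}/2$. We find that, outside an event of probability
\begin{equation}\label{tail}
C^{ak}e^{-cK^2ak}\le e^{-c'\sqrt u\,a^2},
\end{equation}
at most $k$ eigenvalues of $W$ exceed $K\sqrt{at}$ in absolute value. Then all but $k$ singular values of $X$ are within $K\sqrt a$ of $\sqrt t$. By interlacing, all but $k+2$ singular values of $B$ are within $\frac12K\sqrt a$ of $\frac12\sqrt t$.

Suppose in addition that $G$ is integral. The singular values of $B$ are then integers, so $BB^T$ has
$$m\le K\sqrt a+k+3\le3a/\log t$$
distinct eigenvalues. Its eigenvalues are integers in $[0,t^2]$, and all but $k+2$ of them lie in an interval of length $K\sqrt{at}\ge a$. There are at most $(t^2+1)^a\le e^{a^2}$ such spectra. By Proposition \ref{count}, the number of possible matrices $BB^T$ is at most
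$$C^{a^2}t^{Cam}\,t^{(k+2)a}(K\sqrt{at})^{\frac12\binom a2}\le (C')^{a^2}(K\sqrt{at})^{\frac12\binom a2}.$$

The diagonal of $BB^T$ records the row sums of $B$, so $BB^T$ determines $XX^T$. By Corollary \ref{gram}, the total probability of these matrices is at most
$$C^{a^2}\Big(\frac{K\sqrt{at}}{t}\Big)^{\frac12\binom a2}=C^{a^2}u^{-a(a-1)/16}.$$
For large $u$, the sum of this bound and \eqref{tail} is at most $u^{-a^2/20}$.
\end{proof}

\section{Proof of technical results}\label{tech}

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $y$ have law $\nu$, and put $p_j^\pm=\PP(y_j=\pm1\mid y_{<j})$. Call the index $j$ \emph{balanced} for $y$ if both values are at least $1/4$. Put $\beta_j=\sqrt{p_j^+/2}+\sqrt{p_j^-/2}$. Then $\beta_j\le1$ always, and $\beta_j\le0.97$ at unbalanced indices. Successive conditioning gives
$$\E\Big[(2^t\nu(y))^{-1/2}\prod_j\beta_j^{-1}\Big]=1.$$
Hence the probability that fewer than $t/2$ indices are balanced is at most $e^{t/200}0.97^{t/2}\le e^{-t/100}$.

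Fix $x$ and $\theta$, and put $f_j=\E[\exp(i\theta\sum_{l>j}x_ly_l)\mid y_{\le j}]$. Then $f_{j-1}=p_j^+z_++p_j^-z_-$, where $z_\pm=e^{\pm i\theta x_j}f_j(y_{<j},\pm1)$. The angle between $z_+$ and $z_-$ has the form $2(\varphi_j+\theta x_j)$, where $\varphi_j$ depends only on $\theta$, $y_{<j}$ and $x_{>j}$. We set $\varphi_j=0$ if $z_+$ or $z_-$ is zero or undefined. We have
\begin{align*}
|f_{j-1}|^2&=p_j^+|z_+|^2+p_j^-|z_-|^2-p_j^+p_j^-|z_+-z_-|^2,\\
|z_+-z_-|&\ge(|z_+|+|z_-|)\,|\sin(\varphi_j+\theta x_j)|.
\end{align*}
Iterating over $j$ gives
\begin{equation}\label{product}
|\E e^{i\theta\ip xy}|^2\le\E\prod_{j=1}^t\big(1-p_j^+p_j^-\sin^2(\varphi_j+\theta x_j)\big).
\end{equation}

Call $j$ \emph{favourable} if $|\sin(\varphi_j+\theta x_j)|\ge\frac12|\sin2\theta|$. At least one of the two values of $x_j$ makes $j$ favourable. Fix a vector $y$ with at least $t/2$ balanced indices, and expose a uniformly random $x$ in the order $x_t,\dots,x_1$. By Hoeffding's inequality, the probability that fewer than $t/8$ indices are both balanced and favourable is at most $e^{-t/16}$. When there are at least $t/8$ such indices, the product in \eqref{product} is at most $\exp(-t\sin^2(2\theta)/200)$. Therefore
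$$|\E e^{i\theta\ip xy}|^2\le e^{-t\sin^2(2\theta)/200}+e^{-t/100}+b_\theta(x),$$
where $b_\theta\ge0$ has average at most $e^{-t/16}$ over $x$.

By Markov's inequality, for all but a fraction $e^{-t/20}$ of the vectors $x$, the average of $b_\theta(x)$ over $\theta\in[0,2\pi]$ is at most $e^{-t/100}$. For these $x$, Fourier inversion and the identity $|1-e^{4i\theta}|=2|\sin2\theta|$ give
\begin{align*}
\pi_x(k)&\le\frac1{2\pi}\int_0^{2\pi}e^{-t\sin^2(2\theta)/400}\,d\theta+2e^{-t/200}=O(t^{-1/2}),\\
|\pi_x(k)-\pi_x(k+4)|&\le\frac1{\pi}\int_0^{2\pi}|\sin2\theta|\,e^{-t\sin^2(2\theta)/400}\,d\theta+4e^{-t/200}=O(t^{-1}).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}
\bibitem{AABS} O. Ahmadi, N. Alon, I. F. Blake and I. E. Shparlinski, Graphs with integral spectrum, \emph{Linear Algebra Appl.} 430 (2009).
\bibitem{CW} K. P. Costello and P. Williams, On the number of integral graphs, \emph{Linear Algebra Appl.} 493 (2016).
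\bibitem{Dav} D. Davis, Counting partial Hadamard matrices in the cubic regime, arXiv:2603.30013.
\bibitem{dLG} W. de Launey and D. M. Gordon, A remark on Plotkin's bound, \emph{IEEE Trans. Inform. Theory} 47 (2001).
\bibitem{dLL} W. de Launey and D. A. Levin, A Fourier-analytic approach to counting partial Hadamard matrices, \emph{Cryptogr. Commun.} 2 (2010).
\bibitem{Eld} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, \emph{Probab. Theory Related Fields} 176 (2020).
\bibitem{GHY} W. T. Gan, J. P. Hanke and J.-K. Yu, On an exact mass formula of Shimura, \emph{Duke Math. J.} 107 (2001).
\bibitem{Han} Y. Han, On the rank of a random symmetric matrix in the large deviation regime, arXiv:2506.01155.
\bibitem{HS} F. Harary and A. J. Schwenk, Which graphs have integral spectra?, in \emph{Graphs and Combinatorics}, Lecture Notes in Math. 406, Springer, 1974.
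\bibitem{Has} C. B. Haselgrove, Some theorems in the analytic theory of numbers, \emph{J. London Math. Soc.} 26 (1951).
\bibitem{LYY} H. Liang, K. Yu and T. Yu, Exponential singularity and rank bounds for random symmetric matrices, arXiv:2610.39424.
\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.
\bibitem{RY} A. Rao and A. Yehudayoff, Anticoncentration and the exact gap-Hamming problem, \emph{SIAM J. Discrete Math.} 36 (2022).
\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013).
\bibitem{Shi} G. Shimura, An exact mass formula for orthogonal groups, \emph{Duke Math. J.} 97 (1999).
\end{thebibliography}

\end{document}
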